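\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\title[The local index theorem for parallel skew torsion]{A Clifford-algebraic approach to the local index theorem on manifolds with parallel skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\topf}{\mathrm{top}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\stab}{\mathfrak{stab}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
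\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}
\begin{abstract}
Hong gave a local index theorem for Kostant's cubic Dirac operator on compact homogeneous spaces, and Bismut gave one for Dirac operators whose torsion is a closed $3$-form. This article proves the local index theorem, together with its fixed point version, for the cubic Dirac operator of any metric connection with parallel skew torsion, twisted by any instanton. The manifold need not be homogeneous, and the torsion need not be closed. The choice of operator is sharp: on the line through the Riemannian and the cubic Dirac operator, these two are the only ones for which such a theorem holds.
\end{abstract}
\maketitle

\section{Introduction}

The heat equation proofs of the index theorem (Atiyah, Bott, and Patodi~\cite{abp}, Getzler~\cite{getzler}, Berline and Vergne~\cite{bv}) show that the super trace of the heat kernel of the Riemannian Dirac operator has a pointwise limit as time goes to zero. Hong~\cite{hong} took up the same question for Kostant's \emph{cubic Dirac operator}~\cite{kostant} on a compact homogeneous space $G/K$. His theorem says that the limit is the index form of the canonical connection. On $G/K$, however, the super trace is a constant function, so the McKean-Singer formula already prevents it from diverging. Our purpose is to remove homogeneity from the theorem.

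The cubic Dirac operator makes sense on any Riemannian spin manifold $M$ with a $3$-form $T$, viewed as the torsion of a metric connection $\nabla$. It is the member $D=D_1$ of the family
\[ D_s=D_0+\frac s4\,c(T),\qquad s\in\R, \]
where $D_0$ is the Riemannian Dirac operator and $c$ is the Clifford action. On homogeneous spaces this family was studied by Slebarski~\cite{slebarski} and Goette~\cite{goette}. The general result available is that of Bismut~\cite{bismut}: the local index theorem holds when $dT=0$. When $dT\neq0$ there are usually divergent terms. See Gilkey, Nik\v{c}evi\'c, and Pohjanpelto~\cite{gnp} for the Dolbeault complex, and Haj Saeedi Sadegh, Loizides, and Sanchez~\cite{sls} for calculations in dimensions $4$ and $6$.

The property of $G/K$ that we shall keep is that the torsion is \emph{parallel}, $\nabla T=0$. It is shared by all naturally reductive spaces, by nearly K\"ahler manifolds, and by many bundles over K\"ahler and quaternion-K\"ahler manifolds (Cleyton, Moroianu, and Semmelmann~\cite{cms}). This class has little overlap with Bismut's. By Moroianu and Schwahn~\cite{ms}, a torsion form that is both parallel and closed lives on local factors that are $3$-dimensional or modelled on a compact simple Lie algebra.

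Here are the results. Suppose $\nabla T=0$. Twist $D$ by an \emph{instanton}, that is, a connection whose curvature $2$-form $F$ lies in the Lie algebra of the stabilizer of $T$. Every bundle associated with the holonomy bundle of $\nabla$ qualifies, and so do the homogeneous bundles of~\cite{hong}. Let $P_t$ be the kernel of $e^{-tD^2}$, let $R$ be the curvature of $\nabla$, and let $n=\dim M$. We prove (Theorem~\ref{thm:main}) that
\begin{equation}\label{eq:introa}
 \Str P_t(x,x)\,\vol=(2\pi i)^{-n/2}\,\hat A(R)\ch(F)\big|^{\topf}+O(t).
\end{equation}
More generally, for every automorphism $\gamma$ and every continuous function $f$,
\begin{equation}\label{eq:introb}
 \lim_{t\to0+}\int_M f(x)\Str\bigl(\gamma P_t(\gamma^{-1}x,x)\bigr)\,\vol_x=\int_{M^\gamma}f\,I_\gamma,
\end{equation}
where $I_\gamma$ is the Atiyah-Segal-Singer density of $\nabla$ on the fixed point set $M^\gamma$. This contains the theorem of~\cite{hong}, where the remainder turns out to be zero. It also gives a local Riemann-Roch theorem for Hermitian metrics with parallel Bismut torsion.

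We then settle the question for the whole family $D_s$ (Theorem~\ref{thm:sharp}). For every $s\notin\{0,1\}$ the analogues of~\eqref{eq:introa} and~\eqref{eq:introb} both fail, with divergence of arbitrarily high order. The counterexamples are compact homogeneous spaces, and for~\eqref{eq:introb} no twisting is needed. So~\eqref{eq:introb} is not a formal consequence of homogeneity even on $G/K$. The instanton condition cannot be dropped either. We do not classify the individual pairs $(T,F)$ for which the super trace happens to converge.

The method is as follows. The obstacle to Getzler's rescaling is the term $c(dT)/4$ in $D^2$, which has Clifford degree $4$. For parallel torsion this term equals $-C^2$ up to a constant, where $C=c(T)/2$. Moreover $C$ commutes with $D^2$, as Agricola and Friedrich~\cite{af} observed in the untwisted case. Since $C$ is odd and of order zero, the McKean-Singer argument can be applied to it in a single fiber. It shows that deleting $C^2$ from $D^2$ leaves the pointwise super trace unchanged for every $t$. The operator that remains can be rescaled.

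Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:heat} carries out the rescaling, which is an adaptation of known arguments. Section~\ref{sec:main} proves the local index theorem, and Section~\ref{sec:sharp} treats the other members of the family.

\section{Parallel Skew Torsion and the Cubic Dirac Operator}\label{sec:setting}

Let $M$ be a closed oriented Riemannian manifold of even dimension $n$, with Levi-Civita connection $\nabla^g$ and scalar curvature $\Scal$. We identify vectors with covectors, and $\{e_i\}$ denotes a local orthonormal frame. A real $3$-form $T$ is the torsion of the metric connection
\[ \nabla_XY=\nabla^g_XY+\tfrac12T(X,Y,\cdot), \]
which has the same geodesics as $\nabla^g$. Let $R$ be its curvature, and define $R^\top$ by $\langle R^\top(X,Y)Z,Z'\rangle=\langle R(Z,Z')X,Y\rangle$.

By a \emph{Clifford module} we mean a $\Z/2\Z$-graded Hermitian bundle $E$ with an odd skew-adjoint Clifford action, $c(X)^2=-|X|^2$, and an even unitary connection satisfying $[\nabla^E_X,c(Y)]=c(\nabla_XY)$. Forms act by $c(e_{i_1}\wedge\dots\wedge e_{i_p})=c(e_{i_1})\dotsm c(e_{i_p})$ for $i_1<\dots<i_p$. Locally $E=S\otimes V$, where the spinor bundle $S$ carries the lift of $\nabla$. The curvature $F$ of $V$ is a globally defined $2$-form whose values commute with the Clifford action. We put $c(F)=\sum_{i<j}c(e_i)c(e_j)F(e_i,e_j)$ and $\ch(F)=\Str_V(e^{-F})$.

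In these terms,
\[ D_s=\sum_ic(e_i)\nabla^E_{e_i}+\frac{s-3}4\,c(T),\qquad D=D_1. \]
Write $\Delta^E=(\nabla^E)^*\nabla^E$, $\sigma_T=\frac12\sum_i\iota_{e_i}T\wedge\iota_{e_i}T$, and $|T|^2=\sum_{i<j<k}T_{ijk}^2$. For any $T$ we have (Bismut~\cite[\S1]{bismut}; see also \cite[\S2]{af}):
\begin{gather}
 D^2=\Delta^E+c(F)+\tfrac14c(dT)+\tfrac14\Scal-\tfrac18|T|^2,\label{eq:lich}\\
 c(T)^2=-2c(\sigma_T)+|T|^2.\label{eq:tsq}
\end{gather}
If $\nabla T=0$, then in addition (see \cite[\S3]{af} and \cite[\S2.1]{cms}):
\begin{equation}\label{eq:par}
 dT=2\sigma_T,\qquad R^\top=R,\qquad \mathop{\mathfrak S}_{X,Y,Z}\langle R(X,Y)Z,Z'\rangle=\sigma_T(X,Y,Z,Z'),
\end{equation}
where $\mathfrak S$ is the cyclic sum.

Let $\stab(T)$ be the bundle of $2$-forms $\alpha$ with $[c(\alpha),c(T)]=0$. Its fibers are the Lie algebras of the stabilizers of $T$. We call $E$ an \emph{instanton module} if $F$ is a section of $\stab(T)\otimes\End(E)$; this notion of instanton is that of Reyes Carri\'on~\cite{reyes}. The condition is empty when $T=0$.

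An \emph{automorphism} is an orientation-preserving isometry $\gamma$ with $\gamma^*T=T$, together with an even unitary lift to $E$ that preserves $\nabla^E$ and the Clifford action.

\begin{rmk}
If $\nabla T=0$, then $R$ takes values in $\stab(T)$. Since $R^\top=R$, it is a section of $\stab(T)\otimes\stab(T)$. Hence every bundle associated with the holonomy bundle of $\nabla$ is an instanton. On a strict nearly K\"ahler $6$-manifold, such as the inhomogeneous ones of Foscolo and Haskins~\cite{fh}, we have $dT\ne0$ and $\stab(T)=\mathfrak{su}(3)$. The instantons there are the Hermitian Yang-Mills connections.
\end{rmk}

The setting of~\cite{hong} is the following special case. Let $G$ be a compact connected Lie group with a bi-invariant metric, $K$ a closed connected subgroup, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the orthogonal decomposition. The canonical connection of $G/K$ has the parallel torsion
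\[ T(X,Y,Z)=-\langle[X,Y],Z\rangle,\qquad X,Y,Z\in\mathfrak p. \]
Let $\tau$ be an irreducible representation of $\mathfrak k$ on $V$ such that $S\otimes V$ integrates to $K$, and let $E=G\times_K(S\otimes V)$. For an orthonormal basis $\{X_i\}$ of $\mathfrak k$,
\[ F(X,Y)=-\sum_i\langle\ad(X_i)X,Y\rangle\,\tau(X_i). \]
Each $\ad(X_i)$ preserves $T$, so $E$ is an instanton module. The Clifford generators of~\cite{hong} are $ic(X)/\sqrt2$. The operator used there is thus $iD/\sqrt2$, and its heat operator is $e^{-tD^2/2}$.

\section{The Asymptotic Heat Kernel near a Fixed Point}\label{sec:heat}

In this section $T$ and $E$ are arbitrary. We study the kernel $Q_t$ of $e^{-tL}$ for
\begin{equation}\label{eq:L}
 L=\Delta^E+c(F)+\varphi,\qquad\varphi\in C^\infty(M).
\end{equation}
This operator need not be the square of a Dirac operator. For $\gamma=1$ its rescaling is essentially contained in \cite{bismut} and \cite[\S3]{sls}. For the Levi-Civita connection, the treatment of fixed points by rescaling is found in Lafferty, Yu, and Zhang~\cite{lyz} and Ponge and Wang~\cite{pw}. We need both features at once, so we give a proof.

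\subsection{Heat Coefficients and the Fixed Point Density}
We use the following facts about a generalized Laplacian (Berline, Getzler, and Vergne~\cite[\S\S2.5, 2.7]{bgv}). Its heat kernel is $O(t^\infty)$ away from the diagonal. Near the diagonal it has an expansion
\begin{equation}\label{eq:exp}
 (4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j\ge0}t^j\Theta_j(x,y),
\end{equation}
valid with all derivatives. The smooth coefficients $\Theta_j$ are uniquely determined by $\Theta_0(y,y)=1$ and the requirement that \eqref{eq:exp} solve the heat equation formally in $x$. They are obtained by integration along geodesics. Hence they are local, and they depend smoothly on parameters in the metric and the operator.

\begin{notation}
Let $\gamma$ be an automorphism and $x_0\in M^\gamma$. Write $T_{x_0}M=U\oplus N$, where $U$ is tangent and $N$ is normal to $M^\gamma$. Their dimensions are even, say $2a$ and $2b$. Choose an oriented orthonormal basis $e_1,\dots,e_{2a}$ of $U$, and factor $E_{x_0}=S_U\otimes W$, with the spinor space $S_U$ graded by $i^ac(e_1)\dotsm c(e_{2a})$. Both $\gamma$ and $F$ commute with $c(U)$, so they act on $W$.

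Restrict the $2$-forms $F$ and $R^\top$ to $U$, and call the latter $\Omega$. It is an antisymmetric $n\times n$ matrix with entries in $\wedge^2U$. It commutes with $\gamma$, so $\Omega=\Omega^U\oplus\Omega^N$. We set
\[ \hat A(\Omega)=\det\nolimits^{1/2}\Bigl[\frac{\Omega/2}{\sinh(\Omega/2)}\Bigr] \]
and
\begin{equation}\label{eq:I}
 I_\gamma=(2\pi i)^{-a}\left.\frac{\hat A(\Omega^U)\,\Str_W(\gamma e^{-F})}{\det_N^{1/2}(1-\gamma)\,\det_N^{1/2}(1-\gamma e^{-\Omega^N})}\right|^{\topf}.
\end{equation}
The square roots have positive constant term, and $|^{\topf}$ selects the part of degree $2a$. Reversing the orientation of $U$ changes the sign of $\Str_W$, so $I_\gamma$ is a density on $M^\gamma$.
\end{notation}

\subsection{The Harmonic Oscillator}
The model for $L$ at $x_0$ is
\[ L_0=-\sum_i\bigl(\partial_i+\tfrac14(\Omega x)_i\bigr)^2+F. \]
Its heat kernel is
\begin{multline*}
 Q^0_t(x,y)=(4\pi t)^{-n/2}\hat A(t\Omega)\,e^{-tF}\\
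 \times\exp\Bigl(-\frac1{4t}\Bigl\langle x-y,\frac{t\Omega}2\coth\Bigl(\frac{t\Omega}2\Bigr)(x-y)\Bigr\rangle-\frac14\langle\Omega y,x\rangle\Bigr).
\end{multline*}
For $y=0$ this is Mehler's formula \cite[\S4.2]{bgv}. The general case follows because conjugation by $e^{-\langle\Omega y,x\rangle/4}$ replaces $x$ with $x-y$ in $L_0$.

\begin{lem}\label{lem:gauss}
We have
\[ (-2i)^a\int_N\Str_W\bigl(\gamma Q_1^0(\gamma^{-1}z,z)\bigr)\big|^{\topf}\,dz=I_\gamma. \]
\end{lem}
\begin{proof}
The exponent in $Q^0_1(\gamma^{-1}z,z)$ is $-\langle\Xi z,z\rangle/4$, where $\Xi$ is the following symmetric matrix on $N$:
\begin{align*}
 \Xi&=(2-\gamma-\gamma^{-1})\frac\Omega2\coth\frac\Omega2+(\gamma-\gamma^{-1})\frac\Omega2\\
 &=\frac{\Omega/2}{\sinh(\Omega/2)}\,e^{\Omega/2}(1-\gamma^{-1})(1-\gamma e^{-\Omega}).
\end{align*}
The Gaussian integral equals $(4\pi)^b\det^{-1/2}\Xi$. The first factor of $\Xi$ cancels $\hat A(\Omega^N)$, and the second has determinant $1$. Finally, $(-2i)^a(4\pi)^{-a}=(2\pi i)^{-a}$.
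\end{proof}

\subsection{Rescaling the Heat Coefficients}

\begin{prop}\label{prop:getzler}
Let $L$ be as in~\eqref{eq:L}. Uniformly on $M$,
\[ \Str Q_t(x,x)\,\vol=(2\pi i)^{-n/2}\hat A(R^\top)\ch(F)\big|^{\topf}+O(t). \]
For every automorphism $\gamma$ and every continuous function $f$,
\[ \lim_{t\to0+}\int_Mf(x)\Str\bigl(\gamma Q_t(\gamma^{-1}x,x)\bigr)\,\vol_x=\int_{M^\gamma}f\,I_\gamma. \]
If $f$ is smooth, the error is $O(t)$.
\end{prop}
\begin{proof}
Take normal coordinates at $x_0\in M^\gamma$, and trivialize $TM$ and $E$ by radial parallel transport for $\nabla$ and $\nabla^E$. Then $\gamma$ acts linearly on the coordinates and by a constant matrix on $E$. The matrices $c_p=c(e_p)$ are constant too. By \cite[Prop.~1.18]{bgv},
\[ \nabla^E_{\partial_i}=\partial_i+\frac18\sum_{p,q}\bigl(\langle R_{x_0}(x,e_i)e_p,e_q\rangle+O(|x|^2)\bigr)c_pc_q+\alpha_i(x), \]
where $\alpha_i$ commutes with the Clifford action.

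Identify $\End(E_{x_0})=\Cl(U)\mathbin{\hat\otimes}\End(W)$ with $\wedge U\otimes\End(W)$, and let a subscript $[p]$ denote the part of degree $p$ in $\wedge U$. For $h>0$ and a function $\phi$ with values in this space, put
\[ (\delta_h\phi)(x)=\sum_ph^{-p}\phi(hx)_{[p]},\qquad L_h=h^2\delta_hL\delta_h^{-1}. \]
Then $L_h$ is a generalized Laplacian for the metric $g_{ij}(hx)$. Conjugation by $\delta_h$ turns $c_p$ into $h^{-1}e_p\wedge{}-h\,\iota_{e_p}$ for $p\le2a$, and it fixes the action of $\End(W)$. Therefore $h\delta_h\nabla^E_{\partial_i}\delta_h^{-1}$ and $h^2\delta_hc(F)\delta_h^{-1}$ extend smoothly to $h=0$, with values $\partial_i+\frac14(\Omega x)_i$ and $F|_U$. So $L_h$ extends smoothly to $h=0$, with value $L_0$.

Let $\Theta_j$ be the heat coefficients of $L$, and let $\Theta^h_j$ be those of $L_h$, applied to the element $1$. By uniqueness,
\[ \Theta^h_j(x,y)_{[p]}=h^{2j-p}\,\Theta_j(hx,hy)_{[p]}, \]
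and this converges to $\Theta^0_j(x,y)_{[p]}$ as $h\to0$. Take $p=2a$. For $j\le a$ we conclude that $(\Theta_j)_{[2a]}$ vanishes to order $2a-2j$ at $(0,0)$, and that its Taylor term of that degree is $(\Theta^0_j)_{[2a]}$. For $j>a$ we get $(\Theta^0_j)_{[2a]}=0$. Only this degree matters, because
\[ \Str(\gamma\Theta)\,e_1\wedge\dots\wedge e_{2a}=(-2i)^a\Str_W(\gamma\Theta_{[2a]}). \]
For $\gamma=1$, evaluation at $(0,0)$ gives the first assertion.

For general $\gamma$, we may restrict the integral to a tubular neighborhood of $M^\gamma$ and replace $Q_t$ with a finite part of~\eqref{eq:exp}, at the cost of $O(t)$. Substitute $\sqrt t\,z$, $z\in N$, for the normal variable; the Jacobian contributes $t^b$. By the previous paragraph, the resulting integrand converges to
\[ f(x_0)\,(-2i)^a\Str_W\bigl(\gamma Q^0_1(\gamma^{-1}z,z)\bigr)\big|^{\topf}. \]
By Taylor's theorem and the compactness of $M^\gamma$, it is bounded by a constant times $(1+|z|)^{2a}e^{-c_0|z|^2}$ with $c_0>0$. Dominated convergence and Lemma~\ref{lem:gauss} give the limit. If $f$ is smooth, the next term of the expansion, of order $\sqrt t$, is odd in $z$ and integrates to zero.
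\end{proof}

\section{The Local Index Theorem}\label{sec:main}

Assume now that $\nabla T=0$, and put $C=c(T)/2$. Equations~\eqref{eq:lich}, \eqref{eq:tsq}, and~\eqref{eq:par} give
\begin{equation}\label{eq:split}
 D^2=L-C^2,\qquad L=\Delta^E+c(F)+\tfrac14\Scal+\tfrac18|T|^2.
\end{equation}
As before, $P_t$ and $Q_t$ are the heat kernels of $D^2$ and $L$.

\begin{lem}\label{lem:key}
Let $E$ be an instanton module and $\gamma$ an automorphism. For every $x\in M$ and every $t>0$,
\[ \Str\bigl(\gamma P_t(\gamma^{-1}x,x)\bigr)=\Str\bigl(\gamma Q_t(\gamma^{-1}x,x)\bigr). \]
\end{lem}
\begin{proof}
The endomorphism $C$ is parallel, so it commutes with $\Delta^E$. It commutes with $c(F)$ by the instanton condition. Hence it commutes with $L$, and
\[ C_xQ_t(x,y)=Q_t(x,y)C_y,\qquad P_t(x,y)=Q_t(x,y)\,e^{tC_y^2}. \]
Since $\gamma$ preserves $T$, the even endomorphism $A=\gamma Q_t(\gamma^{-1}x,x)$ of $E_x$ commutes with $C_x$. The super trace vanishes on the anticommutator of two odd endomorphisms. So for $l\ge1$,
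\[ 2\Str(AC_x^{2l})=\Str\bigl(AC_x^{2l-1}\cdot C_x+C_x\cdot AC_x^{2l-1}\bigr)=0. \]
Therefore $\Str(Ae^{tC_x^2})=\Str(A)$.
\end{proof}

\begin{thm}[The Local Index Theorem for Parallel Skew Torsion]\label{thm:main}
Let $M$ be a closed oriented Riemannian manifold of even dimension $n$. Let $\nabla$ be a metric connection with parallel skew torsion and curvature $R$. Let $D$ be the cubic Dirac operator on an instanton module, and let $P_t$ be the kernel of $e^{-tD^2}$.
\begin{enumerate}
\item[(a)] Uniformly on $M$, as $t\to0+$,
\[ \Str P_t(x,x)\,\vol=(2\pi i)^{-n/2}\hat A(R)\ch(F)\big|^{\topf}+O(t). \]
\item[(b)] For every automorphism $\gamma$ and every continuous function $f$,
\[ \lim_{t\to0+}\int_Mf(x)\Str\bigl(\gamma P_t(\gamma^{-1}x,x)\bigr)\,\vol_x=\int_{M^\gamma}f\,I_\gamma. \]
Here $I_\gamma$ is given by~\eqref{eq:I}, and $\Omega^U$ and $\Omega^N$ are the curvatures of $\nabla$ on the tangent and normal bundles of $M^\gamma$. If $f$ is smooth, the error is $O(t)$.
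\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:key} we may replace $P_t$ with $Q_t$. Apply Proposition~\ref{prop:getzler}, and use $R^\top=R$. The differential of $\gamma$ is $\nabla$-parallel along $M^\gamma$, so $\nabla$ does preserve the tangent and normal bundles.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item The proof also yields a statement that contains Bismut's theorem. Let $T$ be arbitrary, and suppose $dT=2\sigma_{T'}$ for some $\nabla$-parallel $3$-form $T'$. Suppose that $F$ lies in $\stab(T')\otimes\End(E)$ and that $\gamma^*T'=T'$. With $C=c(T')/2$, the operator $D^2+C^2$ has the form~\eqref{eq:L}, and the proof of Lemma~\ref{lem:key} is unchanged. So the formulas of Proposition~\ref{prop:getzler} hold for $P_t$. Closed torsion is the case $T'=0$.

\item Some condition on $F$ is necessary. Let $n=6$ and write $D^2=\Delta^E+\mathcal P$. On the diagonal, $\Theta_0$, $\Theta_1$, and $\Theta_2-\mathcal P^2/2$ have Clifford degree at most $4$, by the standard formulas (Gilkey~\cite[\S4.1]{gilkey}). By~\eqref{eq:lich}, the coefficient of $t^{-1}$ in $\Str P_t(x,x)\,\vol$ is then a nonzero multiple of $dT\wedge\Str_VF$. On the flag manifold of $\SU(3)$ we have $dT\ne0$, so this is nonzero for a suitable connection on the trivial line bundle.
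\end{enumerate}
\end{rmk}

\begin{cor}\label{cor:hom}
Let $G/K$ and $E=G\times_K(S\otimes V)$ be as in Section~\ref{sec:setting}. If $K$ has maximal rank, then Theorem~\ref{thm:main}(a) holds with zero remainder for all $t>0$, and Theorem~\ref{thm:main}(b) holds for all $\gamma\in G$. Otherwise, whatever the parity of $\dim G/K$, we have $\Str(\gamma P_t(\gamma^{-1}x,x))=0$ for all $\gamma\in G$, $x$, and $t$.
\end{cor}
\begin{rmk}
The argument in \cite[\S4]{hong} uses the identity $\sum_i\lambda^{\mathfrak p}(X_i)^2=0$, where $\lambda^{\mathfrak p}(X_i)$ is proportional to the $2$-form of $\ad(X_i)|_{\mathfrak p}$. By the Jacobi identity this sum is a nonzero multiple of $\sigma_T$, so that step requires $dT=0$. The proof below does not use it.
\end{rmk}
\begin{proof}
In the maximal rank case the dimension is even, and Theorem~\ref{thm:main} applies. The function $\Str P_t(x,x)$ is independent of $x$. By the McKean-Singer formula it is independent of $t$, so it equals its limit.

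If the rank is not maximal, a Cartan subalgebra of $\mathfrak k$ annihilates a unit vector $Y\in\mathfrak p$. Then $c(Y)$ matches the weights of $S^+$ with those of $S^-$, so these $\mathfrak k$-modules are isomorphic. We obtain an invertible odd $G$-invariant endomorphism of $E$. It commutes with $D^2$, which is the Casimir operator of $G$ up to sign and an additive constant (Kostant~\cite{kostant}; see \cite[Thm.~3.2]{hong}). An endomorphism that commutes with an invertible odd one has super trace zero.
\end{proof}

Our second application is to Hermitian manifolds. The \emph{Bismut connection} is the unique Hermitian connection with skew torsion. That torsion is closed exactly when the metric is pluriclosed. It is parallel, for example, on Vaisman manifolds, and for a suitable metric on the twistor space of a positive quaternion-K\"ahler manifold (Alexandrov~\cite{alexandrov}).

\begin{cor}\label{cor:rr}
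Let $M$ be a compact Hermitian manifold whose Bismut connection has parallel torsion $T$ and curvature $R$. Let $\rho$ be the Chern curvature of the anticanonical bundle. Let $V$ be a holomorphic Hermitian bundle whose Chern curvature $F^V$ lies in $\stab(T)\otimes\End(V)$. Then the Dolbeault Laplacians $\Box_q$ on $V$-valued $(0,q)$-forms satisfy
\[ \sum_q(-1)^q\tr e^{-t\Box_q}(x,x)\,\vol=(2\pi i)^{-n/2}\hat A(R)\,e^{-\rho/2}\tr(e^{-F^V})\big|^{\topf}+O(t). \]
\end{cor}
\begin{proof}
By Bismut~\cite[Thm.~2.2]{bismut}, $\sqrt2(\bar\partial+\bar\partial^*)$ is the cubic Dirac operator of the Bismut connection on the module $\wedge^{0,\bullet}\otimes V$, with $F=F^V+\rho/2$. So it suffices to show that $\rho$ lies in the complexification of $\stab(T)$.

The Chern and Bismut connections differ by a tensor built algebraically from the metric, the complex structure, and $T$. That tensor is parallel. Hence $\rho=\tr_{\mathbb C}R+i\,d\xi$ for a parallel $1$-form $\xi$. The first summand has the required property because $R^\top=R$. For the second, $\nabla\xi=0$ gives $d\xi=\iota_\xi T$, and the last identity of~\eqref{eq:par} gives $\iota_\xi\sigma_T=0$. Since $c(\xi)c(T)+c(T)c(\xi)=-2c(\iota_\xi T)$, we get
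\[ [c(\iota_\xi T),c(T)]=-\tfrac12[c(\xi),c(T)^2]=[c(\xi),c(\sigma_T)]=-2c(\iota_\xi\sigma_T)=0.\qedhere \]
\end{proof}

\section{The Other Dirac Operators of the Family}\label{sec:sharp}

The local index theorem holds for $D_0$ by the classical theory, and for $D_1$ by Theorem~\ref{thm:main}. We now show that it fails for every other $D_s$. Fix $s\notin\{0,1\}$, and put $u=(1-s)/4$.

The examples are bundles of $4$-tori over a product of surfaces. Because $s\neq1$, four of the surfaces produce a nonzero term somewhere in the expansion of the super trace. Because $s\ne0$, adding further surfaces moves that term to negative powers of $t$.

\subsection{Torus Bundles over Products of Surfaces}
Let $r\ge4$, let $v=(v_1,\dots,v_r)$ be vectors in $\R^4$, and let $\kappa\ge0$. Let $\Sigma_1,\dots,\Sigma_r$ be oriented surfaces of constant curvature $\kappa$, with metrics $g_j$, area forms $\omega_j$, and normal coordinates $y_j$ about a base point. Locally $\omega_j=d\beta_j$, where $\beta_j$ is rotation invariant and vanishes on radial vectors. Near the origin of $\R^4\times\Sigma_1\times\dots\times\Sigma_r$, with $y_0$ the coordinate on $\R^4$, put
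\begin{equation}\label{eq:model}
 \eta=dy_0+\sum_jv_j\beta_j,\qquad g=|\eta|^2+\sum_jg_j,\qquad T=\sum_j\langle v_j,\eta\rangle\wedge\omega_j.
\end{equation}
Let $e_j,e_j'$ be the horizontal lift of an oriented orthonormal frame of $\Sigma_j$. The vertical part of $[e_j,e_j']$ is $-v_j$. Consider the connection that makes the constant vertical fields $\xi\in\R^4$ parallel, lifts the Levi-Civita connections in horizontal directions, and satisfies
\[ \nabla_\xi e_j=\langle v_j,\xi\rangle e_j',\qquad\nabla_\xi e_j'=-\langle v_j,\xi\rangle e_j. \]
It is metric with torsion $T$. It preserves $\eta$ and each $\omega_j$, so $\nabla T=0$. Note also that $\omega_j\in\stab(T)$.

\begin{lem}\label{lem:real}
Let $G=\SU(2)^r\times\mathrm U(1)^4$, and let $\|v\|$ be the operator norm of the $4\times r$ matrix $v$. For a dense set of $(v,\kappa)$ in the region $\|v\|^2<\kappa$, the model~\eqref{eq:model} is the germ of a homogeneous space $G/K$ as in Section~\ref{sec:setting}, where $K$ is a torus that projects onto the maximal torus of $\SU(2)^r$. This space has a homogeneous spin structure.
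\end{lem}
\begin{proof}
Scale $\SU(2)$ so that $\SU(2)/\mathrm U(1)$ has curvature $\kappa$, and give all circle factors of the maximal torus of $G$ the same length. Let $K$ be a subtorus of codimension $4$, and identify $\mathfrak t\cap\mathfrak p$ isometrically with $\R^4$, where $\mathfrak t$ is the Lie algebra of the maximal torus. Then $G/K\to(S^2)^r$ is a principal torus bundle of the form~\eqref{eq:model}, with $v_j=-[e_j,e_j']_{\mathfrak p}$.

The brackets $[e_j,e'_j]\in\mathfrak t$ are orthogonal and of length $\sqrt\kappa$. So $v/\sqrt\kappa$ consists of $r$ columns of a $4\times(r+4)$ matrix with orthonormal rows. Every matrix of norm less than $1$ has such a completion, and the Lie algebras of subtori are dense in the Grassmannian. This proves density. If $\|v\|^2<\kappa$, no nonzero vector in the span of the brackets is orthogonal to $\mathfrak k$, so the projection is onto. That projection lifts the isotropy representation to the spin group.
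\end{proof}

We test the heat kernel in two ways. Write $y=(y_1,\dots,y_4)$ for the point whose other coordinates are zero. For an operator with smooth kernel $P$, put
\[ \Lambda(P)=\int\chi_1(y_1)\dotsm\chi_4(y_4)\Str\bigl(\gamma P(\gamma^{-1}y,y)\bigr)\,\omega_1\dotsm\omega_4. \]
The data are of one of the following kinds.
\begin{enumerate}
\item[(A)] We take $\gamma=1$, and $\chi_j$ is the delta function at $0$. The spinor bundle is twisted by the connection $d+i\sum_{j\le4}\alpha_j$ on the trivial line bundle, where $\alpha_j$ is a real $1$-form on $\Sigma_j$ supported near $0$. Writing $d\alpha_j=f_j\omega_j$, we see that this is an instanton.
\item[(B)] There is no twisting. For $j\le4$, the map $\gamma$ rotates $y_j$ by an angle $\phi_j\in(0,\pi]$, and $\chi_j$ is a smooth radial function supported near $0$.
\end{enumerate}
In both cases the germs of the data are fixed in the coordinates $y_j$, independently of $(v,\kappa)$. We then have a Laurent expansion
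\begin{equation}\label{eq:anu}
 \Lambda(e^{-tD_s^2})\sim\sum_\nu a_\nu(v,\kappa)\,t^\nu
\end{equation}
whose coefficients are \emph{polynomials} in $(v,\kappa)$. Indeed, use frames that are radially parallel on each $\Sigma_j$. The Taylor coefficients of $D_s$ at the origin are polynomials in $(v,\kappa)$, and the metric at the origin is Euclidean. The Taylor coefficients of the squared distance and of the heat coefficients are universal polynomials in these. In case (B) we also apply Laplace's method, where the Hessian of $d(\gamma^{-1}y,y)^2$ is independent of $(v,\kappa)$. The same reasoning applies after composing the heat operator with a differential operator that depends polynomially on the parameters.

\subsection{The Case of a Flat Base}
Take $\kappa=0$. For rational $v$ the model is the germ of a closed torus bundle over $(\R^2/\Z^2)^r$. Trivialize the spinor bundle by the lifts $e_j,e_j'$ of the coordinate fields and the standard vertical fields $\xi_1,\dots,\xi_4$. Put
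\begin{gather*}
 \epsilon_0=-c(\xi_1)\dotsm c(\xi_4),\qquad\epsilon_j=ic(e_j)c(e_j'),\qquad k=-i\,\partial/\partial y_0,\\
 A_j=c(e_j)\nabla^E_{e_j}+c(e_j')\nabla^E_{e_j'},\qquad\lambda_j=A_j^2.
\end{gather*}
The grading is $\epsilon_0\epsilon_1\dotsm\epsilon_r$. The operator $A_j$ anticommutes with $\epsilon_j$, with the $c(\xi)$, and with the other $A_l$. It commutes with $\epsilon_l$ for $l\ne j$. Hence the $\lambda_j$ commute with all of these, as do the components of $k$. Explicitly,
\begin{equation}\label{eq:lambda}
 \lambda_j=-(\nabla^E_{e_j})^2-(\nabla^E_{e_j'})^2+\epsilon_j\bigl(f_j-\langle k,v_j\rangle\bigr),
\end{equation}
with $f_j=0$ where there is no twisting.

The vertical part of the spin connection contributes $c(T)/2$ to $\sum_i c(e_i)\nabla^E_{e_i}$. Therefore
\[ D_s=\sum_jA_j+ic(k)+iu\sum_j\epsilon_jc(v_j). \]
Squaring gives $D_s^2=H+B$, where $H=|k|^2+\sum_j\lambda_j$ and
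\begin{equation}\label{eq:B}
 |k|^2+B=\Bigl|k+u\sum_j\epsilon_jv_j\Bigr|^2+2u\sum_jc(v_j)n_j,\qquad n_j=i\epsilon_jA_j.
\end{equation}
The operator $B$ has order one and commutes with $H$. The $n_j$ anticommute with each other and with the $c(\xi)$, and $n_j^2=\lambda_j$.

Regard $k$, $\epsilon_1,\dots,\epsilon_r$, the $A_j$, and the $c(\xi)$ as abstract symbols subject to these relations. Each element $X$ of the algebra they generate is uniquely a sum of terms $c(\xi_I)A_J\,p_{IJ}(k,\lambda,\epsilon_1,\dots,\epsilon_r)$, where $I$ and $J$ are increasing multi-indices. Let $\pr(X)$ be the coefficient of $\epsilon_0$ with $J=\emptyset$. Then
\begin{equation}\label{eq:pr}
 \Lambda(Xe^{-tH})=\Lambda\bigl(\epsilon_0\pr(X)e^{-tH}\bigr).
\end{equation}
To see this, note that $\gamma$ and the kernel of $p_{IJ}e^{-tH}$ take values in the algebra generated by $\epsilon_1,\dots,\epsilon_r$. No other term can therefore contain the product of all the Clifford generators. We define
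\[ \Phi_r=\sum_{l\ge0}\frac{(-t)^l}{l!}\pr(B^l). \]
This is a formal power series in $v$ whose coefficients are polynomials in $t,k,\lambda,\epsilon$.

\begin{lem}\label{lem:phi}
The series $\Phi_4$ is not zero.
\end{lem}
\begin{proof}
Suppose it is. Then $\pr\bigl((z-|k|^2-B)^{-1}\bigr)$ vanishes as a series in $1/z$. Let $\mathcal E$ be the first term on the right of~\eqref{eq:B}. View it as a function on the vertices of a cube, labelled by the sets $J=\{j:\epsilon_j=1\}\subset\{1,2,3,4\}$.

Expand in powers of the second term of~\eqref{eq:B}, take the coefficient of $\lambda_1\lambda_2\lambda_3\lambda_4$, and evaluate at the vertex $\emptyset$. Moving a function of $\mathcal E$ past $n_j$ reverses $\epsilon_j$. Since $u\neq0$, we obtain
\begin{equation}\label{eq:paths}
 \sum\pm\,\bigl[c(v_{j_1})\dotsm c(v_{j_8})\bigr]_4\prod_{l=0}^8\bigl(z-\mathcal E(J_l)\bigr)^{-1}=0.
\end{equation}
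The sum runs over the words $j_1\dots j_8$ that contain each index twice. Here $\emptyset=J_0,J_1,\dots,J_8=\emptyset$ is the edge path of the word, and $[\,\cdot\,]_4$ is the part of Clifford degree $4$. The sign is the one in $n_{j_1}\dotsm n_{j_8}=\pm\lambda_1\lambda_2\lambda_3\lambda_4$.

Choose the $v_j$ with the positive definite Gram matrix
\[ (g_{ij})=\begin{pmatrix}5&2&1&1\\2&5&1&1\\1&1&5&2\\1&1&2&5\end{pmatrix}. \]
We have
\[ \frac{\mathcal E(J)-\mathcal E(\emptyset)}{8u^2}=\sum_{j\in J}\ell_j+\sum_{i,j\in J,\ i<j}g_{ij}, \]
where the numbers $\ell_j$ can be prescribed by the choice of $k$. Take $\ell=(-4,-2,-2,-4)$. The right-hand side then equals $-4$ at the seven vertices
\[ 1,\quad12,\quad123,\quad1234,\quad234,\quad34,\quad4. \]
At the remaining vertices $\emptyset,2,3,13,14,23,24,124,134$ its values are, respectively, $0,-2,-2,-5,-7,-3,-5,-6,-6$.

A term of~\eqref{eq:paths} has a pole of order $7$ at $z=\mathcal E(\{1\})$ only if $J_1,\dots,J_7$ are all among the seven vertices. Only consecutive vertices in that list are adjacent. The possible words are thus $12344321$, $43211234$, $12341234$, and $43214321$. The first two give scalar Clifford products. The last two both have the sign $+$, and they contribute equally, because reversal fixes Clifford degree $4$. Hence $[w^2]_4=0$ for $w=c(v_1)c(v_2)c(v_3)c(v_4)$.

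Write $w=w_0+w_2+w_4$ by degree. Its reversal is $\tilde w=w_0-w_2+w_4$, and $w\tilde w$ is a scalar. From $w^2=2w(w_0+w_4)-w\tilde w$ we get $[w^2]_4=4w_0w_4$. But
\[ w_0=g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}=4, \]
and $w_4\neq0$ because the $v_j$ are independent. This is a contradiction.
\end{proof}

Let $p$ be the nonzero homogeneous part of $\Phi_4$ of lowest degree in $v$, and let $d$ be that degree. Fix $v_1,\dots,v_4$ at which $p\ne0$, and write
\[ p=\sum_{J\subset\{1,\dots,4\}}p_J(t,k,\lambda_1,\dots,\lambda_4)\prod_{j\in J}\epsilon_j. \]
For $j\le4$, let $\mathring\lambda_j$ be the operator~\eqref{eq:lambda} with $v_j=0$, acting on the rank two spinor bundle of $\Sigma_j$. Let $\theta^+_j(t)$ and $\theta^-_j(t)$ be the asymptotic series of
\[ \int\chi_j\tr\bigl(\gamma e^{-t\mathring\lambda_j}(\gamma^{-1}y_j,y_j)\bigr)\omega_j\quad\text{and}\quad\int\chi_j\tr\bigl(\epsilon_j\gamma e^{-t\mathring\lambda_j}(\gamma^{-1}y_j,y_j)\bigr)\omega_j. \]
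The contribution of the first four surfaces will be
\[ \psi(t,k)=\sum_Jp_J(t,k,-\partial_{t_1},\dots,-\partial_{t_4})\prod_{j\in J}\theta_j^+(t_j)\prod_{j\notin J}\theta_j^-(t_j)\Big|_{t_1=\dots=t_4=t}. \]
It is a polynomial in $k$ whose coefficients are formal Laurent series in $t$.

\begin{lem}\label{lem:psi}
In each of the cases (A) and (B), the data can be chosen so that $\psi\ne0$.
\end{lem}
\begin{proof}
Suppose $\psi=0$ for all choices. The series $\psi$ is linear in each pair $(\theta_j^+,\theta_j^-)$, and each of its coefficients involves finitely many coefficients of the pair. So it still vanishes if we replace a pair with a linear combination of such pairs, or with a derivative with respect to a parameter. We claim that $(t^l,0)$ and $(0,t^l)$ arise in this way for every odd $l\ge1$.

In case (B), take $\chi_j=|y_j|^{2l}$ near $0$. The pair is a nonzero multiple of $t^l(\cos\frac{\phi_j}2,-i\sin\frac{\phi_j}2)$, and two different angles prove the claim.

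In case (A), first let $f_j$ be a constant $f$ near $0$. By Mehler's formula the pair is $\frac f{2\pi}(\coth tf,-1)$. The coefficient of $f^{l+1}$ is a nonzero multiple of $(t^l,0)$. Next, by Duhamel's formula, the derivative of the pair at $\alpha_j=0$ is the asymptotic series of
\[ \Bigl(0,\ -\frac1{2\pi}\int_0^1\bigl(e^{-t\sigma(1-\sigma)\Delta}f_j\bigr)(0)\,d\sigma\Bigr), \]
where $\Delta$ is the nonnegative flat Laplacian. For $f_j=|y_j|^{2l}$ near $0$, this is a nonzero multiple of $(0,t^l)$. This proves the claim.

Inserting these pairs isolates each $J$. Write $p_J=\sum_bp_{J,b}(t,k)\lambda^b$ with multi-indices $b$. We find
\[ \sum_bp_{J,b}(t,k)(-t)^{-|b|}\prod_{j=1}^4l_j(l_j-1)\dotsm(l_j-b_j+1)=0 \]
for all odd $l_1,\dots,l_4\geq1$. The products are linearly independent polynomials in the $l_j$. Hence $p=0$, a contradiction.
\end{proof}

\subsection{The Divergence}

\begin{thm}\label{thm:sharp}
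Let $s\in\R\setminus\{0,1\}$ and $\mu>0$, and denote the kernel of $e^{-tD_s^2}$ by $P^s_t$.
\begin{enumerate}
\item[(a)] There are a compact homogeneous spin manifold $G/K$ as in Section~\ref{sec:setting}, an instanton connection on the trivial line bundle, and a point $x$, such that $t^\mu\Str P^s_t(x,x)$ is unbounded as $t\to0+$.
\item[(b)] There are such a manifold $G/K$, an element $\gamma\in G$, and a smooth function $f$, such that on the untwisted spinor bundle
\[ t^\mu\int_{G/K}f(x)\Str\bigl(\gamma P^s_t(\gamma^{-1}x,x)\bigr)\,\vol_x \]
is unbounded as $t\to0+$.
\end{enumerate}
\end{thm}
\begin{proof}
Take data as in Lemma~\ref{lem:psi}, of kind (A) for part (a) and of kind (B) for part (b). Let $r=4+m$. We first show that, for a suitable $m$, some polynomial $a_\nu(v,0)$ in~\eqref{eq:anu} with $\nu<-\mu$ is nonzero.

Let $v$ be rational, so that we may work on a closed manifold. Since $B$ commutes with $H$, the $l$th derivative of $e^{-t(H+\sigma B)}$ in $\sigma$ is $(-tB)^le^{-t(H+\sigma B)}$. Its kernel is $O(t^{(l-n)/2})$, uniformly for $\sigma\in[0,1]$. Taylor's formula and Equation~\eqref{eq:pr} give the equality of asymptotic series
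\begin{equation}\label{eq:series}
 \sum_\nu a_\nu(v,0)\,t^\nu=\Lambda(\epsilon_0\Phi_re^{-tH}).
\end{equation}
Each power of $t$ on the right receives finitely many contributions, all polynomial in $v$. So the equality holds for every $v$.

We calculate the part of~\eqref{eq:series} that has degree $d$ in $(v_1,\dots,v_4)$ and is linear in each of $v_5,\dots,v_r$. A monomial of $B^l$ that contains $A_j$ survives $\pr$ only if it contains $A_j$ at least twice. It is then at least quadratic in $v_j$. So we may delete the terms $c(v_j)n_j$ with $j>4$ from~\eqref{eq:B}. What remains is the expression for $r=4$, with $k$ replaced by
\[ k+uZ,\qquad Z=\sum_{j>4}\epsilon_jv_j. \]
Thus $e^{-t|k|^2}\Phi_r$ may be replaced with $e^{-t|k+uZ|^2}\,p|_{k\mapsto k+uZ}$.

This already has degree $d$ in $(v_1,\dots,v_4)$, so we may put $v_1=\dots=v_4=0$ inside the operators $\lambda_j$ and $H$. The heat kernel is then a product. Its factors on $\Sigma_1,\dots,\Sigma_4$ turn $p$ into $\psi$. The other factor is the heat kernel of $H'=|k|^2+\sum_{j>4}\lambda_j$, which we may compute on the universal cover. The Fourier transform in $y_0$, Equation~\eqref{eq:lambda}, and Mehler's formula give, for every monomial $k^\beta$,
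\[ (k^\beta e^{-tH'})(0,0)=\int_{\R^4}k^\beta e^{-t|k|^2}\prod_{j>4}\frac{\langle k,v_j\rangle\,e^{t\epsilon_j\langle k,v_j\rangle}}{4\pi\sinh(t\langle k,v_j\rangle)}\,\frac{dk}{(2\pi)^4}. \]
Up to a power of $t$ this is a smooth function of $\sqrt t\,v$, so its expansion in $t$ is its Taylor expansion in $v$. To first order in each $v_j$, the product equals $(4\pi t)^{-m}e^{t\langle k,Z\rangle}$.

It follows that, up to a nonzero constant, the desired part of~\eqref{eq:series} is the part of
\[ t^{-m}\sum_{\epsilon_5,\dots,\epsilon_r=\pm1}\epsilon_5\dotsm\epsilon_r\,\Psi(Z) \]
that is linear in each of $v_5,\dots,v_r$, where
\begin{align*}
 \Psi(Z)&=\int_{\R^4}e^{t\langle k,Z\rangle-t|k+uZ|^2}\psi(t,k+uZ)\,dk\\
 &=e^{st|Z|^2/4}\int_{\R^4}e^{-t|k|^2}\psi(t,k+Z/2)\,dk.
\end{align*}
Here we completed the square and used $\frac14-u=\frac s4$. That part is $2^mt^{-m}\partial_{v_5}\dotsm\partial_{v_r}\Psi(0)$.

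The last integral is a polynomial in $Z$. It is nonzero, since its leading part is $(\pi/t)^2$ times that of $\psi(t,Z/2)$. Choose a unit vector $z$ such that its restriction $\sum_l\psi_l(t)\sigma^l$ to $Z=\sigma z$ is nonzero, and put $v_5=\dots=v_r=z$. Then
\[ t^{-m}\partial_z^m\Psi(0)=t^{-m/2}\,\frac{d^m}{d\sigma^m}\Big|_{\sigma=0}\Bigl(e^{s\sigma^2/4}\sum_lt^{-l/2}\psi_l(t)\,\sigma^l\Bigr). \]
Let $\nu_0$ be the lowest exponent of $t$ in the finitely many series $t^{-l/2}\psi_l(t)$, and let $b_l$ be the coefficient of $t^{\nu_0}$ in the $l$th one. Neither depends on $m$. The coefficient of $t^{\nu_0-m/2}$ above is the $m$th derivative at $0$ of
\[ e^{s\sigma^2/4}\sum_lb_l\sigma^l. \]
Since $s\neq0$, this entire function is not a polynomial. So the derivative is nonzero for infinitely many $m$. Choose such an $m$ with $\nu=\nu_0-m/2<-\mu$. Then $a_\nu(v,0)$ has a nonzero multihomogeneous part, as we wanted.

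The polynomial $a_\nu(v,\kappa)$ is therefore nonzero. By Lemma~\ref{lem:real}, it is nonzero at the parameters of some homogeneous space $G/K$. In case (A) this proves (a).

In case (B), Lemma~\ref{lem:real} shows that the rotation $\gamma$ is induced by an element of $K$ whose components in the last $m$ factors $\SU(2)$ are trivial. Take $f=\chi_1\dotsm\chi_4$. The subgroup $\SU(2)^m\times\mathrm U(1)^4$ commutes with $\gamma$ and is transitive on the fibers of $G/K\to\Sigma_1\times\dots\times\Sigma_4$. Hence the integral in (b) is a nonzero constant multiple of $\Lambda(e^{-tD_s^2})$. This proves (b).
\end{proof}

\end{document}
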